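\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{H}}

\title{Tight Bounds for Distance Labels in Graphs of Treewidth $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In 2001, Gavoille et al.\ showed that graphs of treewidth $k$ have exact
distance labels of $O(k\log^2 n)$ bits. The factor $\log^2 n$ is needed for
trees, and the factor $k$ is needed for dense graphs. In this paper, we show that
the product is needed, whatever the encoding. For every fixed $\delta>0$, the
optimal label length in unweighted graphs of treewidth $k\le n^{1/2-\delta}$ is
$\Theta(k\log^2 n)$. With edge lengths up to $W\ge (n/k)^\delta$, it is
$\Theta(k\log(n/k)\log W)$ for all $k\le n/4$. We also give tight bounds for
clique-width, and for $(1+\varepsilon)$-approximate labels when $\varepsilon$ is
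small. Finally, we show that $\Omega(k\log^2 n)$ bits are needed even in
unweighted planar graphs of pathwidth $k\le n^{1/8}$. The proofs adapt White's
level-by-level lower bound for {\sc hub labeling}, with entropy in place of a
count of hubs.
\end{abstract}

\section{Introduction}

Some of the fastest methods for computing distances in road networks never look
at the network during a query. They attach a label to each vertex in advance, and
they answer an $s$--$t$ query from the labels of $s$ and $t$ alone. In
{\sc hub labeling} \cite{hl,cohen}, a label is a list of vertices, called hubs,
together with the distances to them. In a general \textit{distance labeling
scheme} \cite{peleg,gppr}, a label can be any binary string. This raises the
question of whether some other encoding is much shorter than a list of hubs.

Arbitrary graphs need labels of linear length, so short labels must come from
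structure. The most widely used kind of structure is the presence of small
separators, which is measured by treewidth. Gavoille, Peleg, P\'erennes and Raz
\cite{gppr} showed that a vertex in a graph of treewidth $k$ only has to store
its distances to $O(\log n)$ separators of size $k+1$. This is a hub labeling,
and it takes $O(k\log^2 n)$ bits, or $O(k\log n\log(nW))$ bits when the edge
lengths are integers up to $W$.

The lower bounds we are aware of come from the two ends of the range of $k$.
Trees need $\Omega(\log n\log(nW))$ bits \cite{gppr}, and for unweighted trees
even the leading constant is known \cite{aghp,fgnw}. Arbitrary graphs on $k+1$
vertices need $\Omega(k\log(2W))$ bits \cite{gppr,general}. So neither factor in
$k\log^2 n$ can be dropped, but these results do not say that the factors
multiply. To our knowledge, this has remained open. Recent work on labeling has
dealt with adjacency in graphs of bounded treewidth \cite{rotbart}, distances on
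one face of a planar graph \cite{rw}, and approximate distances in sparse graphs
\cite{kkr}.

A lower bound of product form is known for a different parameter. White
\cite{white} proved that {\sc hub labeling} can need a number of hubs
proportional to the highway dimension times the logarithm of the diameter. His
graph, which is due to Milosavljevi\'c \cite{milo}, consists of $q$ linked copies
of a tree. He groups the pairs of leaves by the level of their lowest common
ancestor, shows that a level costs $\Omega(q)$ hubs per leaf, and adds up the
levels. That argument applies only to hubs, and his graph does not have small
separators.

\subsection{Our results}

In this paper, we carry White's argument over to arbitrary labels and to graphs
with small separators. Fix $\delta>0$ and let $2\le k\le n/4$. We show that the
optimal length of exact distance labels for treewidth $k$ is
\[
\Theta\Bigl(k\,\log\frac nk\,\log\frac{nW}{k}\Bigr)
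\]
whenever $k\le n^{1/2-\delta}$ or $W\ge(n/k)^\delta$. Hence no encoding improves
on {\sc hub labeling} by more than a constant factor on these classes. When both
conditions fail, we do not get a tight bound: our upper and lower bounds then
differ by a factor of $O(\log(n/k))$. All of our lower bounds hold for the
average label length.

The same graphs show that the $O(k\log^2 n)$-bit labels for clique-width $k$
\cite{cv,ducoffe} are optimal for $k\le n^{1/2-\delta}$. They also give the tight
bound $\Theta(k\log(n/k)\log(1/\varepsilon))$ for $(1+\varepsilon)$-approximate
labels, when $1/W\le\varepsilon\le 1/(16\log^2(nW))$. For unweighted trees, a
bound of this form was proved by Freedman et al.\ \cite{fgnw}.

We also show that planarity does not help when $k$ is small. Planar graphs of
treewidth $4\le k\le n^{1/8}$ need $\Theta(k\log n\log(nW))$ bits, and the hard
instances have pathwidth at most $k$. For $W\ge n^3$ we determine the planar
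bound all the way up to $k=\Theta(\sqrt n)$.

From \cite{white} we keep the $q$ copies of a tree and the separate charge for
each level. We link the copies so that each node of the tree stores a $q\times q$
matrix, which affects the paths that turn at that node and no others. Charges
from different levels are no longer disjoint sets of hubs, so we add them with
the chain rule for entropy. This step is an entropy version of the pairing
argument that Gavoille et al.\ \cite{gppr} used for trees.

The paper is organized as follows. Section~\ref{sec:prelim} gives the
definitions, the entropy argument, and our main graph. Section~\ref{sec:exact}
treats exact labels, Section~\ref{sec:approx} treats approximate labels, and
Section~\ref{sec:planar} treats planar graphs. Section~\ref{sec:conclusion} lists
the remaining questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are undirected, with edge lengths in $\{1,\dots,W\}$. The unweighted case
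is $W=1$. Logarithms are base 2, and $[q]=\{1,\dots,q\}$. Hidden constants are
absolute, except that they may depend on $\delta$ when it appears.

\subsection{Distance Labels and Treewidth}

A \textit{distance labeling scheme} for a class of graphs gives every vertex of
every graph in the class a nonempty binary string. One decoder, which depends
only on the class, must compute $\dist(u,v)$ from the labels of $u$ and $v$. In a
\textit{$(1+\varepsilon)$-approximate} scheme, the decoder may return any value
between $\dist(u,v)$ and $(1+\varepsilon)\dist(u,v)$. The \textit{length} of a
scheme is the length of its longest label. Its \textit{average length} is the
maximum, over graphs in the class, of the mean label length. We put no limit on
running time.

A \textit{tree decomposition} of a graph is a tree of vertex sets, called bags,
such that each edge lies in a bag and the bags containing any one vertex form a
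nonempty subtree. The \textit{treewidth} is the least $k$ for which there is such
a decomposition with bags of size at most $k+1$. The \textit{pathwidth} is
defined in the same way, with a path of bags. We write $\mathcal G(n,k,W)$ for
the class of $n$-vertex graphs of treewidth at most $k$ with lengths at most $W$.

To \textit{subdivide} a graph is to replace each edge of length $\ell$ by a path
of $\ell$ unit edges. This preserves planarity and the distances between the
original vertices. If $k\ge2$, then subdividing and attaching pendant vertices
preserve the property of having treewidth at most $k$. Together they increase the
pathwidth by at most 2. To see this, give each edge a run of copies of a bag that
contains it, and add two consecutive new vertices to each copy. Pendant vertices
are handled in the same way.

\subsection{Adding Up the Levels}

We name the nodes of the complete binary tree of depth $h\ge1$ by the binary
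strings of length at most $h$. The children of $z$ are $z0$ and $z1$. Strings of
length $h$ are \textit{leaves}, and the others are \textit{inner nodes}. We write
$\Ent$ for Shannon entropy.

\begin{lemma}\label{lem:entropy}
Let $X_z$, for the inner nodes $z$, be independent random variables of entropy
$\beta$. Let $Y_u$, for the leaves $u$, be random variables with finite range.
Suppose that $X_z$ is a function of $(Y_{z0\sigma},Y_{z1\sigma})$, for every
inner node $z$ and every string $\sigma$ of length $h-|z|-1$. Then
$\sum_u\Ent(Y_u)\ge h2^{h-1}\beta$.
\end{lemma}

\begin{proof}
Let $Z_i=(X_z)_{|z|=i}$ and $Z_{<i}=(Z_0,\dots,Z_{i-1})$. For a string $\sigma$
of length at most $h$, let $Y_{*\sigma}$ be the tuple of all $Y_u$ such that $u$
ends in $\sigma$. For $0\le i\le h$, define
\[
\Phi_i=\sum_{|\sigma|=h-i}\Ent(Y_{*\sigma}\mid Z_{<i}).
\]
Then $\Phi_0=\sum_u\Ent(Y_u)$ and $\Phi_h\ge0$.

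Let $i<h$ and $|\sigma|=h-i-1$. The tuple $Y_{*\sigma}$ consists of
$Y_{*0\sigma}$ and $Y_{*1\sigma}$. It contains $Y_{z0\sigma}$ and $Y_{z1\sigma}$
for every $z$ of length $i$, so it determines $Z_i$. By subadditivity, the chain
rule, and independence,
\begin{align*}
\Ent(Y_{*0\sigma}\mid Z_{<i})+\Ent(Y_{*1\sigma}\mid Z_{<i})
&\ge \Ent(Y_{*\sigma}\mid Z_{<i})=\Ent(Z_i,Y_{*\sigma}\mid Z_{<i})\\
&=2^i\beta+\Ent(Y_{*\sigma}\mid Z_{<i+1}).
\end{align*}
Summing over the $2^{h-i-1}$ strings $\sigma$ gives
$\Phi_i\ge 2^{h-1}\beta+\Phi_{i+1}$. Now sum over $i$. \qed
\end{proof}

We will apply this lemma to families of the following kind. Let $\Omega$ be a set
with $\log|\Omega|=\beta$. An \textit{$(h,g,\beta)$-family} has one graph for
each way $X$ of assigning a value $X_z\in\Omega$ to every inner node $z$. In each
graph, every leaf $u$ has an ordered list of $g$ vertices, called its
\textit{terminals}. All $g2^h$ terminals are distinct.

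Suppose that the graphs have at most $n/2$ vertices. We \textit{pad} each of them
to exactly $n$ vertices by attaching pendant vertices to the terminals, as evenly
as possible, with unit edges. A labeling of the padded graphs is
\textit{revealing} if the following holds for all $z$ and $\sigma$ as in
Lemma~\ref{lem:entropy}. Given the label of any one pendant vertex at each
terminal of $z0\sigma$ and $z1\sigma$, we can compute $X_z$ by a rule that does
not depend on $X$.

\begin{lemma}\label{lem:transfer}
A revealing labeling of a padded $(h,g,\beta)$-family has average length at least
$h\beta/(16g)$.
\end{lemma}

\begin{proof}
Choose $X$ uniformly at random. At each terminal, select a pendant vertex with a
shortest label, and let $Y_u$ be the list of the $g$ selected labels at the leaf
$u$. These variables satisfy the hypothesis of Lemma~\ref{lem:entropy}.

If we follow each bit of a label with a bit that says whether the label has
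ended, we get a prefix-free encoding of $Y_u$. So $\Ent(Y_u)$ is at most twice
the expected total length of its labels. By Lemma~\ref{lem:entropy}, there is an
$X$ for which the selected labels have total length at least $h2^h\beta/4$.

There are $T=g2^h\le n/2$ terminals, and each has at least
$\lfloor n/(2T)\rfloor\ge n/(4T)$ pendant vertices. Therefore all the labels in
this graph have total length at least
$\frac{n}{4T}\cdot\frac{h2^h\beta}{4}=\frac{nh\beta}{16g}$. \qed
\end{proof}

The distance between pendant vertices at two different terminals is 2 more than
the distance between those terminals. So every exact scheme is revealing as soon
as $X_z$ can be computed from the distances between the terminals of $z0\sigma$
and those of $z1\sigma$.

\subsection{Definition of $F_{h,q,M}$}

Let $h,q,M\ge1$ be integers. For each inner node $z$, let $X_z$ be a $q\times q$
matrix with entries in $\{0,\dots,M\}$. The graph $F_{h,q,M}(X)$ has a vertex
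$z^{(a)}$ for each node $z$ of the tree and each $a\in[q]$. It has three kinds of
edges.

\begin{itemize}
\item A \textit{tree edge} of length $M$ joins $z^{(a)}$ to each of $(z0)^{(a)}$
and $(z1)^{(a)}$.
\item A \textit{cross edge} of length $M+X_z[a,b]$ joins $(z0)^{(a)}$ to
$(z1)^{(b)}$ whenever $X_z[a,b]<M$. If $X_z[a,b]=M$, the edge is absent.
\item A path with edges of length $M$ joins the $q$ copies of the root. It only
serves to make the graph connected.
\end{itemize}

The terminals of a leaf $u$ are $u^{(1)},\dots,u^{(q)}$. This is an
$(h,q,q^2\log(M+1))$-family.

In the graph of \cite{milo,white}, moving from one copy to another is almost
free. Here it is expensive, so that a path which climbs past a node ignores the
matrix stored there. Keeping all lengths within a factor of two of each other is
a standard way to prevent detours; see, for example, \cite{general}.

\subsection{Properties of $F_{h,q,M}$}

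\begin{lemma}\label{lem:size}
The graph $F_{h,q,M}(X)$ has treewidth at most $3q-1$, lengths at most $2M-1$,
and fewer than $2^{h+1}q$ vertices. Its subdivision has at most
$6\cdot2^hq^2M$ vertices.
\end{lemma}

\begin{proof}
Give each inner node $z$ the bag of all copies of $z$, $z0$ and $z1$. Arranged
like the inner nodes, these bags form a tree decomposition. There are at most
$(2^h-1)(q^2+2q)+q\le3\cdot2^hq^2$ edges, and subdividing adds at most $2M-2$
vertices to each. The other claims are immediate. \qed
\end{proof}

\begin{lemma}\label{lem:dist}
Let $u$ be a leaf below $z0$, let $v$ be a leaf below $z1$, and let
$s=h-|z|-1$. Then for all $a,b\in[q]$,
\[
\min\bigl\{\dist(u^{(a)},v^{(b)}),\,(2s+2)M\bigr\}=(2s+1)M+X_z[a,b].
\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the sets of all copies of the nodes in the subtrees rooted at
$z0$ and $z1$. A path can leave $A$ only from a copy of $z0$, and it can enter
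$B$ only at a copy of $z1$. Only tree edges change the depth, and they change it
by one. So a $u^{(a)}$--$v^{(b)}$ path uses at least $s$ tree edges before it
first leaves $A$, at least $s$ tree edges after it last enters $B$, and at least
one edge in between.

A path with $2s+2$ or more edges has length at least $(2s+2)M$. A path with
exactly $2s+1$ edges must climb from $u^{(a)}$ to $(z0)^{(a)}$, take the cross
edge to $(z1)^{(b)}$, and descend to $v^{(b)}$. This path exists exactly when
$X_z[a,b]<M$, and then its length is $(2s+1)M+X_z[a,b]$. \qed
\end{proof}

\section{Exact Labels}\label{sec:exact}

In this section, we first describe the separator scheme, with an encoding that is
efficient for all $k$. Then we prove the lower bound and extend it to
clique-width.

\subsection{The scheme}\label{sec:scheme}

The scheme is that of Gavoille et al.\ \cite{gppr}. We shorten it for large $k$
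by storing differences of consecutive distances, an idea used for general graphs
in \cite{general} and for planar separators in \cite{gu}.

\begin{theorem}\label{thm:upper}
For $1\le k\le n/4$, the class $\mathcal G(n,k,W)$ has a distance labeling scheme
of length $O(k\log(n/k)\log(nW/k))$.
\end{theorem}

\begin{proof}
Every graph of treewidth at most $k$ on $c$ vertices has a set of at most $k+1$
vertices whose removal leaves components of size at most $c/2$ \cite{rs}. We use
this to define \textit{pieces} recursively. The components of the graph are
pieces. A piece $C$ has a separator $S_C$, which is all of $C$ if $|C|\le k+1$
and is a set as above otherwise. The components of $C\setminus S_C$ are the
children of $C$. A vertex $v$ lies in a chain of pieces
$C_1\supset\dots\supset C_t$ with $t\le\log(n/k)+2$.

Let $\dist_C$ denote distance in the subgraph induced by $C$. For $u$ and $v$ in
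the same component,
\begin{equation}\label{eq:decode}
\dist(u,v)=\min_{C\ni u,v}\ \min_{s\in S_C}\ \bigl(\dist_C(u,s)+\dist_C(v,s)\bigr).
\end{equation}
Indeed, every term is the length of a walk, and a shortest path meets the
separator of the smallest piece that contains it.

The label of $v$ first identifies its chain. Order the components, and the
children of each piece, by decreasing size. The rank of $C_i$ is then at most
$|C_{i-1}|/|C_i|$, where $|C_0|=n$. A self-delimiting code for an integer $x$
takes $O(1+\log(1+|x|))$ bits, so the ranks take $O(\log n)$ bits in total. Two
vertices share exactly the pieces given by the common prefix of their rank
sequences.

Next, for each piece $C$ in the chain, the label stores the distances
$\dist_C(v,s)$ for $s\in S_C$. Order $S_C$ by first visit in a depth-first walk
around a fixed spanning tree of $C$. The distances between consecutive vertices
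in this order add up to at most $2nW$. We store $|S_C|$, the distance from $v$ to
the first vertex, and then the successive differences. By the triangle
inequality, the first distance and the differences are at most $k+1$ integers
whose absolute values add up to at most $3nW$. By concavity of the logarithm,
the piece takes $O(k\log(nW/k))$ bits.

The decoder evaluates (\ref{eq:decode}). Since $\log n\le k\log(n/k)$, the total
length is as claimed. \qed
\end{proof}

\subsection{Lower bounding the label length}

\begin{theorem}\label{thm:lower}
Let $2\le k\le n/4$. Every distance labeling scheme for $\mathcal G(n,k,W)$ has
average length
\begin{enumerate}
\item[(a)] $\Omega(k\log(n/k)\log(2W))$, and
\item[(b)] $\Omega(k\log^2(n/k^2))$ if $12k^2\le n$, even for $W=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use $F_{h,q,M}$ or its subdivision, choosing $h$ and $M$ at the end of the
proof. Let $q=\lfloor(k+1)/3\rfloor$, so that $k/4\le q\le k/2$. By
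Lemma~\ref{lem:size}, the padded graphs have treewidth at most $k$. By
Lemma~\ref{lem:dist}, every exact scheme is revealing. So if the graphs have at
most $n/2$ vertices before padding, Lemma~\ref{lem:transfer} gives average length
at least
\begin{equation}\label{eq:main}
\frac{hq\log(M+1)}{16}.
\end{equation}

For (a), let $h=\lfloor\log(n/(2k))\rfloor$ and $M=\lceil W/2\rceil$. The lengths
are at most $2M-1\le W$, and there are at most $2^{h+1}q\le n/2$ vertices. We
have $h\ge\frac13\log(n/k)$ and $(M+1)^2\ge2W$, so (\ref{eq:main}) gives the
bound.

For (b), let $h=\lfloor\frac12\log(n/(3k^2))\rfloor\ge1$ and $M=2^h$, and
subdivide. The result is unweighted and has at most $6\cdot4^hq^2\le n/2$
vertices. Now (\ref{eq:main}) is at least $h^2q/16$, and
$h=\Omega(\log(n/k^2))$. \qed
\end{proof}

\begin{corollary}\label{cor:tight}
Fix $\delta>0$ and let $2\le k\le n/4$. If $k\le n^{1/2-\delta}$ or
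$W\ge(n/k)^\delta$, then the optimal length and the optimal average length for
$\mathcal G(n,k,W)$ are both $\Theta(k\log(n/k)\log(nW/k))$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. If $W\ge(n/k)^\delta$, or if $n$ is
bounded in terms of $\delta$, then $\log(2W)=\Omega(\log(nW/k))$ and part (a)
suffices. Otherwise $\log(n/k^2)\ge2\delta\log n$ and $12k^2\le n$, and we take
the larger of (a) and (b). \qed
\end{proof}

\subsection{Clique-width}

A graph has \textit{clique-width} at most $k$ if it can be built with $k$ colors
by the following operations: creating a colored vertex, taking a disjoint union,
joining all vertices of one color to all vertices of another, and changing one
color into another. Unweighted graphs of clique-width at most $k$ have distance
labels of length $O(k\log^2 n)$ \cite{ducoffe}; see also \cite{cv}.

\begin{corollary}
Fix $\delta>0$. For $6\le k\le n^{1/2-\delta}$, the optimal length of distance
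labels for unweighted $n$-vertex graphs of clique-width at most $k$ is
$\Theta(k\log^2 n)$.
\end{corollary}

\begin{proof}
We claim that the subdivided and padded $F_{h,q,M}(X)$ has clique-width at most
$3q+3$. Use the colors $0,\dots,3q$ and two spare colors. Suppose two vertices
each have a color that no other vertex has. Then we can join them by a path of
any length, alternating the spare colors and recoloring finished vertices to $0$.
Pendant vertices can be attached in the same way.

Working upward, we build the part of the graph below $z$ so that $z^{(a)}$ has
color $a$ and every other vertex has color $0$. At an inner node $z$, shift the
nonzero colors in the part for $z1$ up by $q$, take its union with the part for
$z0$, and create each $z^{(a)}$ with color $2q+a$. Then add the paths for the
tree edges and cross edges at $z$, and recolor. The path through the roots is
added last. This proves the claim.

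Now repeat the proof of Theorem~\ref{thm:lower}(b) with
$q=\lfloor k/3\rfloor-1$. \qed
\end{proof}

\section{Approximate Labels}\label{sec:approx}

Rounding the distances in the separator scheme gives approximate labels, as in
Gavoille et al.\ \cite{gkkpp}. We show that this is optimal for small
$\varepsilon$.

\begin{theorem}
Let $2\le k\le n/4$ and $1/W\le\varepsilon\le1/(16\log^2(nW))$. The optimal
length and the optimal average length of $(1+\varepsilon)$-approximate labels for
$\mathcal G(n,k,W)$ are both $\Theta(k\log(n/k)\log(1/\varepsilon))$.
\end{theorem}

\begin{proof}
For the upper bound, use the pieces of Section~\ref{sec:scheme}. Round each
nonzero distance $\dist_C(v,s)$ up to a power of $1+\varepsilon$, and store the
exponent. The exponent is $O(\varepsilon^{-1}\log(nW))$, so it takes
$O(\log(1/\varepsilon))$ bits. There are $O(k\log(n/k))$ such distances, and the
ranks add $O(\log n)$ bits. Every term in (\ref{eq:decode}) grows by a factor of
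at most $1+\varepsilon$.

For the lower bound, take $q$ and $h$ as in the proof of
Theorem~\ref{thm:lower}(a), and let $M=\lceil1/(4h\varepsilon)\rceil-1$. Since
$h\le\log(nW)\le1/(4\sqrt\varepsilon)$, we have $M+1\ge\varepsilon^{-1/2}>1$.
Also $4hM<1/\varepsilon\le W$, so the padded graphs $F_{h,q,M}(X)$ belong to
$\mathcal G(n,k,W)$.

It remains to show that an approximate scheme is revealing. In the setting of
Lemma~\ref{lem:dist}, let $d$ be the distance between pendant vertices at
$u^{(a)}$ and $v^{(b)}$, and let $\tilde d$ be the decoder's answer. Put
$\theta=(2s+2)M+2$, so that $\theta\le4hM<1/\varepsilon$. If $d<\theta$, then
$\varepsilon d<1$ and $\lfloor\tilde d\rfloor=d$. If $d\ge\theta$, then
$\tilde d\ge\theta$. In both cases we learn $\min\{d,\theta\}$, which equals
$(2s+1)M+2+X_z[a,b]$. So (\ref{eq:main}) applies, with
$\log(M+1)\ge\frac12\log(1/\varepsilon)$. \qed
\end{proof}

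\section{Planar Graphs}\label{sec:planar}

The graphs $F_{h,q,M}$ contain large bipartite subgraphs that are far from
planar. In this section, we show that the levels can also be laid out side by
side in a grid.

\begin{theorem}\label{thm:planar}
Let $k\ge4$. For the planar graphs in $\mathcal G(n,k,W)$, the optimal length and
the optimal average length of distance labels are both
\begin{enumerate}
\item[(a)] $\Theta(k\log(n/k^2)\log W)$ if $8k^2\le n$ and $W\ge n^3$, and
\item[(b)] $\Theta(k\log n\log(nW))$ if $k\le n^{1/8}$, for every $W\ge1$.
\end{enumerate}
The lower bounds hold for planar graphs of pathwidth at most $k$.
\end{theorem}

\subsection{The scheme}

A planar graph on $c$ vertices has a set of at most $\sqrt{8c}$ vertices whose
removal leaves components of size at most $2c/3$ \cite{lt}. In the scheme of
Section~\ref{sec:scheme}, use this separator for every piece with at most $k^2$
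vertices. A chain has at most $\log(n/k^2)+1$ larger pieces, and the separators
of its smaller pieces have total size $O(k)$. So for $8k^2\le n$, a label holds
$O(k\log(n/k^2))$ distances of $O(\log(nW))$ bits each, plus $O(\log n)$ bits of
ranks. This gives both upper bounds in Theorem~\ref{thm:planar}.

\subsection{Lower bounding the label length}

We begin with an outline. The $q$ copies of the tree are replaced by $2q$
horizontal rows, and each inner node $z$ becomes a block of columns. A path that
only passes through a block pays a fixed price. A path that has to change rows
does so in the cheapest block along its way, and we make this the block of the
lowest common ancestor. Inside that block, a quadratic penalty sends each pair of
rows to a prescribed column, where the path reads $X_z$.

Weighted grids have been used to store a single matrix in \cite{gppr,ad}. Reading
a lowest common ancestor as a minimum is familiar from labels for flow
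\cite{kkkp}.

Let $h,q\ge1$ and $M\ge2$, and set
\[
P=qM,\qquad Q=32q^3P,\qquad L=2qhQ=64hq^5M.
\]
For each inner node $z$, let $X_z[a,b]\in\{0,\dots,M-1\}$ for $0\le a<q\le b<2q$.
Put $x_z(a+1,\,a+b+1)=X_z[a,b]$, and let $x_z(r,j)=0$ for all other pairs
$(r,j)$.

The graph $R_{h,q,M}(X)$ has rows $0,\dots,2q-1$. Its columns follow the in-order
traversal of the tree. A leaf contributes one column, whose $2q$ vertices are its
terminals. An inner node contributes a \textit{block} of $3q$ columns, numbered
$1,\dots,3q$ from left to right. In every row, consecutive vertices are joined by
an edge of length $L$. Vertical edges occur only in blocks. In column $j$ of
block $z$, for $1\le r<2q$, the edge between rows $r-1$ and $r$ has length
\[
1+Q|z|+P(j-2r)^2+x_z(r,j).
\]
This is an $(h,2q,q^2\log M)$-family.

Since $|j-2r|<4q$, the last two terms add up to less than $16q^2P=Q/(2q)$. In
particular, every vertical edge has length at most $Qh$, and $L$ is the largest
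length. The graph is a subgraph of a grid with $2q$ rows, so it is planar and has
pathwidth at most $2q$. It has at most $8q^22^h$ vertices and at most $16q^22^h$
edges. Its subdivision has at most $16q^22^hL$ vertices.

\begin{lemma}\label{lem:grid}
Let $u$ be a leaf below $z0$ and $v$ a leaf below $z1$, with columns $\Delta$
apart. Let $0\le a<q\le b<2q$ and $j^*=a+b+1$. The distance from the terminal of
$u$ in row $b$ to the terminal of $v$ in row $a$ is
\[
\Delta L+(b-a)(1+Q|z|)+P\sum_{r=a+1}^{b}(j^*-2r)^2+\sum_{r=a+1}^{b}x_z(r,j^*).
\]
\end{lemma}

\begin{proof}
The stated value is the length of the path $\pi$ that follows row $b$ to column
$j^*$ of block $z$, moves vertically to row $a$, and follows row $a$ to the end.
The vertical edges of $\pi$ have total length less than $L$, and also less than
$(b-a)(1+Q|z|)+Q$.

Now consider a shortest path. By the first of these bounds, it has exactly
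$\Delta$ horizontal edges, so it never moves left. It therefore stays between the
columns of $u$ and $v$, where the only blocks are $z$ and proper descendants of
$z$. For $a<r\le b$, let $e_r$ be the edge by which it first reaches row $r-1$.
These edges occur in the order $e_b,\dots,e_{a+1}$. If one of them were in a
block deeper than $z$, their total length would be at least
$(b-a)(1+Q|z|)+Q$, and $\pi$ would be shorter. So they all lie in block $z$, in
columns $j_b\le\dots\le j_{a+1}$.

With all sums taken over $a<r\le b$, we have
\[
\sum(j_r-2r)^2=\sum(j^*-2r)^2+\sum(j_r-j^*)^2+2\sum(j_r-j^*)(j^*-2r).
\]
Both $j_r-j^*$ and $j^*-2r$ are nonincreasing in $r$, and $\sum(j^*-2r)=0$. By
Chebyshev's sum inequality, the last term is nonnegative. So if some
$j_r\ne j^*$, the path pays at least $P$ more than $\pi$ in quadratic terms. On
the other hand, $x_z(r,j^*)=0$ for $r>q$, so $\pi$ pays at most $q(M-1)<P$ in
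terms $x_z$. Hence $j_r=j^*$ for all $r$, and the path is at least as long as
$\pi$. \qed
\end{proof}

\begin{corollary}\label{cor:grid}
The distances between the terminals of $u$ and the terminals of $v$ determine
$X_z$.
\end{corollary}

\begin{proof}
Only the last sum in Lemma~\ref{lem:grid} depends on $X$, so we can compute it.
Call it $S[a,b]$. By the definition of $x_z$, it is the sum of $X_z[a+i,b-i]$
over all $i\ge0$ with $a+i<q\le b-i$. Therefore
$X_z[a,b]=S[a,b]-S[a+1,b-1]$, where the second term is taken to be 0 if $a=q-1$
or $b=q$. \qed
\end{proof}

We can now finish the proof of Theorem~\ref{thm:planar}.

\begin{proof}
Let $q=\lfloor k/2\rfloor-1$, so that $k/5\le q\le k/2$. After subdividing and
padding, $R_{h,q,M}(X)$ is planar and has pathwidth at most $2q+2\le k$. If it
has at most $n/2$ vertices before padding, then Corollary~\ref{cor:grid} and
Lemma~\ref{lem:transfer} give average length at least $hq\log M/32$.

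For (a), let $h=\lfloor\log(n/(4k^2))\rfloor\ge1$ and
$M=\lfloor W/(64hq^5)\rfloor$, and do not subdivide. There are at most
$8q^22^h\le n/2$ vertices, and $L\le W$. From $8k^2\le n$ and
$h\le\log n\le3n^{1/4}$ we get $64hq^5\le n^{11/4}/30\le W^{11/12}/30$. So
$M\ge2$ and $\log M=\Omega(\log W)$, which gives the bound.

For (b), the case $W\ge n^3$ follows from (a). If $W<n^3$, it is enough to prove
the bound $\Omega(k\log^2 n)$ for unweighted graphs, and we may assume that $n$
is large. Let $h=\lfloor(\log n)/24\rfloor-2$ and $M=2^h$, and subdivide. The
number of vertices is at most
\[
16q^22^hL=1024\,hq^74^h\le8k^78^h\le n/8.
\]
The average length is therefore at least $h^2q/32=\Omega(k\log^2 n)$. \qed
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

We showed that the size of a separator, the number of levels in the separator
hierarchy, and the number of bits in a distance all multiply in the length of a
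distance label. This holds for every encoding, and for small $k$ it holds even in
planar graphs of pathwidth $k$.

One range of parameters is left open. In unweighted graphs with $k$ near or above
$\sqrt n$, we only know that the optimal length lies between
$\Omega(k\log(n/k))$ and $O(k\log^2(n/k))$. Our construction stops there because
it spends a separate path on each of $\Theta(k^2)$ matrix entries.

For approximate labels, our argument needs $\varepsilon$ to be small compared
with the inverse depth of the tree, so the case of constant $\varepsilon$ calls
for another idea. Finally, the leading constant is known for unweighted trees
\cite{aghp,fgnw}, and it would be interesting to find it for each fixed $k\ge2$.

\end{document}
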